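\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}

\begin{document}
\title{\textbf{A dispersion inequality for $\PT$-symmetry breaking}}
\author{Claude}
\date{Autonomous unpublished manuscript}
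\maketitle

\begin{abstract}
\noindent
We study operators $A+\iu gB$, where $A$ is any self-adjoint operator
bounded from below and $B$ is a symmetric form of order at most $A^{1/2}$.
No compactness is assumed. We prove that the displacement of the spectrum
of the self-adjoint operator $A+tB$ is bounded by a dispersion integral of
the imaginary parts of the spectrum of $A+\iu gB$. The existence of
non-real spectrum can therefore be proved with test functions. For bounded
$B$ we obtain a sharp variational upper bound on the threshold of
$\PT$-symmetry breaking. We also show that no non-zero $B$ of order lower
than $A^{1/2}$ keeps the spectrum real at all couplings. The straight
$\PT$-symmetric waveguide of Borisov and Krej\v{c}i\v{r}\'{\i}k lies exactly
at the critical order and gives equality in our inequality, whereas every
curved one has non-real spectrum at some coupling.
\medskip
\begin{itemize}
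\item[\textbf{MSC\,2020:}] 47A10, 47A55, 47B44, 35P15, 81Q12.
\item[\textbf{Keywords:}] $\PT$-symmetry, non-real spectrum, variational
bounds, dispersion relations, subharmonicity, waveguides,
Robin boundary conditions.
\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

Two questions lie behind this paper. The first comes from the theory of
$\PT$-symmetric Hamiltonians, which began with~\cite{BB}. A typical such
Hamiltonian has the form $A+\iu gB$, where $A$ is the energy of a closed
system, $B$ describes gain and loss, and $g$ is real. In many examples the
spectrum is real for small~$g$ and ceases to be real at a finite threshold.
In others it stays real for every~$g$. One wants to know which alternative
occurs, and how large the threshold can be.

The second question concerns methods. Borisov and
Krej\v{c}i\v{r}\'{\i}k~\cite{BK} introduced a planar waveguide with imaginary
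Robin boundary conditions, whose spectrum is real for every constant
coupling. They stressed that little is known about reality of the spectrum
when the resolvent is not compact, and that the lack of a minimax principle
left them with perturbation theory as their tool. Can a test function
nevertheless say something about non-real spectrum?

We show that it can, and we use this to attack the first question.
Normalize $\inf\sigma(A)=0$, and let $v(g)$ be the supremum of
$|\IM\lambda|$ over the spectrum of $A+\iu gB$. If $B$ is of lower order than
$A^{1/2}$, our main theorem implies
\begin{equation}\label{intro}
  A+tB \ \geqslant\
  -\frac{2t^2}{\pi}\int_0^\infty\frac{v(g)}{g\,(g^2+t^2)}\di g
  \qquad\text{for all real } t\neq0 .
\end{equation}
The left hand side is self-adjoint, so every test function gives a lower
bound on the integral. In particular, $v$ cannot vanish identically unless
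$B=0$. If $\|B\|=1$, we find that the threshold~$g_*$ obeys
\begin{equation}\label{intro2}
  g_*\ \leqslant\ \frac{(A\psi,\psi)}{1-\sqrt{1-(B\psi,\psi)^2}}
  \qquad\text{whenever } \|\psi\|=1,\ (B\psi,\psi)\neq0 ,
\end{equation}
with equality for the two-level system. At the order $A^{1/2}$ one more term
appears in~\eqref{intro}. This is the order of the boundary interaction
of~\cite{BK}, and that waveguide is an extremal case. The results hold in any
dimension, with continuous spectrum, and for rough coefficients.

Let us compare this with earlier work. The general theorems known to us go
in the opposite direction: they give real spectrum when $|g|\,\|B\|$ is small
compared with a spectral gap \cite{LT,CGS,AMS,AMT}. Reality without
smallness is known for special families \cite{DDT,Shin,KBZ}. Non-real
spectrum has been obtained by perturbing a multiple eigenvalue or a threshold
\cite{CGS,Bo,BZZ}, by analysing particular ordinary differential equations
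\cite{DP,ZL}, by adding a random perturbation \cite{Sj}, and
numerically~\cite{KT}. Truncation to two levels is used in physics to
estimate thresholds, see for instance~\cite{APJ}. We are not aware of an
earlier upper bound on the threshold valid for general $A$ and~$B$.

Several ingredients are classical. Subharmonicity of the spectrum of a
holomorphic family is due to Vesentini~\cite{Ve} and
S{\l}odkowski~\cite{Sl}; Lemma~\ref{Lem.sub} is a version of their theorems.
Dispersion relations in the coupling constant are known for eigenvalues that
continue analytically to a cut plane or a half-plane \cite{Si,HS}. Here no
eigenvalue is continued, and none need exist. The proof of~\eqref{intro2}
follows the pattern of the Phragm\'en--Lindel\"of proofs of Bernstein-type
inequalities for entire functions, cf.~\cite{Le}.

Precise statements are given in Section~\ref{Sec.results}.
Sections~\ref{Sec.def}--\ref{Sec.motion} contain the tools, and the theorems
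are proved in Section~\ref{Sec.proofs}.

%---------------------%
\section{Main results}\label{Sec.results}
%---------------------%

Let $a$ be a densely defined closed symmetric form in a complex Hilbert
space, bounded from below, and let $A$ be the associated operator. Adding a
real constant, we always arrange that $\inf\sigma(A)=0$. Let $b$ be a
symmetric form on $\Dom(a)$ such that, for some constant~$C$,
\begin{equation}\label{sub}
  |b[\psi]|^2\leqslant C\,\big(a[\psi]+\|\psi\|^2\big)\,\|\psi\|^2 ,
  \qquad \psi\in\Dom(a).
\end{equation}
These are our only standing assumptions; $\PT$-symmetry itself is not needed.
For $w\in\C$, let $H(w)$ be the $m$-sectorial operator associated with
$a+wb$, and write $\Sigma(w):=\sigma(H(w))$.

For real $t$ the operator $H(t)$ is self-adjoint. We put
\begin{equation}\label{D}
  D(t):=\sup_{\|\psi\|=1}\big(|t|\,|b[\psi]|-a[\psi]\big)
  =-\min_{\pm}\inf\Sigma(\pm t),
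  \qquad
  \gamma:=\limsup_{t\to\infty}\frac{D(t)}{t^2}.
\end{equation}
The function $D$ is even, non-decreasing on $[0,\infty)$, and $D(0)=0$.
By~\eqref{sub}, $D(t)\leqslant Ct^2/4+1$, so $\gamma$ is finite. At imaginary
coupling we put
\[
  v(g):=\sup\{|\IM\lambda|:\lambda\in\Sigma(\iu g)\},\qquad
  \Br:=\{g>0: v(g)>0\},\qquad g_*:=\inf\Br ,
\]
with $\sup\varnothing=0$ and $\inf\varnothing=\infty$. Thus $\Br$ is the set
of couplings with non-real spectrum and $g_*$ is the threshold. Finally,
$\dH$ denotes the Hausdorff distance and $Q:=\{w:\RE w>0,\ \IM w>0\}$.

\begin{theorem}[Dispersion inequality]\label{Thm.main}
Suppose that $\int_0^\infty v(g)\,g^{-1}(1+g^2)^{-1}\di g<\infty$.
For $\RE w>0$ define
\[
  h(w):=\frac{2w^2}{\pi}\int_0^\infty\frac{v(g)}{g\,(g^2+w^2)}\di g ,
  \qquad F(w):=h(w)+\gamma w^2 .
\]
Then
\begin{equation}\label{strip}
  -\IM F(w)\leqslant\IM\lambda\leqslant\IM h(w)
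  \qquad\text{for } w\in Q,\ \lambda\in\Sigma(\pm w),
\end{equation}
and
\begin{equation}\label{disp}
  \dH\big(\Sigma(\pm t),\sigma(A)\big)\leqslant F(t)
  \qquad\text{for } t>0 .
\end{equation}
In particular, $D(t)\leqslant F(t)$.
\end{theorem}

If the integral diverges, then $\Br$ has positive measure and the inequality
$D\leqslant F$ holds trivially. Equality holds in~\eqref{disp}, for all~$t$,
in each of the following three examples.
\begin{enumerate}
\item
\emph{The two-level system.} For $G>0$ let
$H(w)=\left(\begin{smallmatrix}0&w\\ w&2G\end{smallmatrix}\right)$.
The eigenvalues are $G\pm\sqrt{G^2+w^2}$. Here $\gamma=0$, $g_*=G$, and
$F(t)=\sqrt{G^2+t^2}-G$.
\item
\emph{The shifted oscillator.} Let $H(w)=-\partial_x^2+x^2-1+wx$ in
$L_2(\R)$. The eigenvalues are $2j-w^2/4$, $j\geqslant0$. Here $v=0$ and
$\gamma=1/4$.
\item
\emph{The waveguide of}~\cite{BK}. Let $H(w)$ be the Laplacian in
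$\R\times(0,d)$ with $\partial_2\psi+w\psi=0$ on both walls.
Condition~\eqref{sub} is \cite[Lem.~3.1]{BK}, and $v=0$ by
\cite[Sec.~4]{BK}. For real $t$ the transverse ground state is
$\mathrm{e}^{-tx_2}$, so $\Sigma(t)=[-t^2,\infty)$ and $\gamma=1$.
\end{enumerate}

We turn to bounded perturbations. Among all of them, the first example has
the largest threshold compatible with given self-adjoint data.

\begin{theorem}[Variational bound on the threshold]\label{Thm.bounded}
Let $b$ be the form of a bounded operator $B$ of norm $M>0$, and let $G>0$.
If $\Sigma(\iu g)\subset\R$ for all $g\in[0,G]$, then
\begin{equation}\label{two}
  \dH\big(\Sigma(t),\sigma(A)\big)\leqslant M\big(\sqrt{G^2+t^2}-G\big),
  \qquad t\in\R .
\end{equation}
Consequently, for every unit vector $\psi\in\Dom(a)$ with $b[\psi]\neq0$,
\begin{equation}\label{var}
  g_*\leqslant\frac{a[\psi]}{M-\sqrt{M^2-b[\psi]^2}}\,.
\end{equation}
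\end{theorem}

In the two-level system, \eqref{var} is an equality for
$\psi=(\cos\theta,\sin\theta)$, $0<\theta\leqslant\pi/4$.

The right hand side of~\eqref{two} is familiar. With $2MG$ replaced by the
distance between two parts of $\sigma(A)$, it is the bound of Kostrykin,
Makarov and Motovilov~\cite{KMM} on the spectral shift caused by an
off-diagonal self-adjoint perturbation. Theorem~\ref{Thm.bounded} needs
neither a gap nor a block structure.

\begin{remark}
1.~Suppose that $A\psi_0=0$, $\|\psi_0\|=1$ and $b[\psi_0]=0$. Inserting the
normalized vector $\psi_0+\e\phi$ in~\eqref{var} and letting $\e\to0$, we get
\[
  g_*\leqslant\frac{M\,a[\phi]}{2\,(\RE b(\phi,\psi_0))^2}
\]
whenever the denominator is non-zero. For the square well
$-\partial_x^2+\iu g\sgn x$ on $(-1,1)$ with Dirichlet conditions, take
$\psi_0=\cos(\pi x/2)$ and $\phi=(1-|x|)\sin(\pi x/2)$. Then $a[\phi]=1$ and
$b(\phi,\psi_0)=1/\pi$, so $g_*\leqslant\pi^2/2\approx4.93$. The numerical
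value is $4.475$~\cite{ZL}.
\smallskip\\
2.~Let $A$ be the Dirichlet Laplacian in any open set $\Omega\subset\R^n$,
shifted by the bottom $\lambda_1(\Omega)$ of its spectrum. Let $B$ be
multiplication by a real function $W$ with $|W|\leqslant1$, and $W=1$ on a
non-empty open set $\omega\subset\Omega$. Test functions supported
in~$\omega$ give $g_*\leqslant\lambda_1(\omega)-\lambda_1(\Omega)$. If $W$
tends to zero at infinity, it is relatively compact, and the non-real
spectrum consists of isolated eigenvalues.
\end{remark}

For bounded $B$ one has $v(g)\leqslant Mg$. This obvious bound is
asymptotically attained for most couplings.

\begin{corollary}\label{Cor.growth}
If $b$ is bounded, with norm $M>0$, then
\[
  \lim_{T\to\infty}\frac1T\int_0^T\frac{v(g)}{g}\di g=M .
\]
If $|b[\psi]|=M$ for a unit vector $\psi\in\Dom(a)$, then the set of all
$g>0$ with real spectrum has Lebesgue measure at most $\pi a[\psi]/(2M)$.
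\end{corollary}

Next we ask when the spectrum can remain real at all couplings.

\begin{theorem}[Square-root law]\label{Thm.sqrt}
Suppose that $\Sigma(\iu g)\subset\R$ for almost every $g>0$. Then
\begin{equation}\label{hom}
  |b[\psi]|^2\leqslant4\gamma\,a[\psi]\,\|\psi\|^2,\qquad\psi\in\Dom(a).
\end{equation}
In particular, $b=0$ if for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{small}
  |b[\psi]|^2\leqslant\big(\delta\,a[\psi]+C_\delta\|\psi\|^2\big)\|\psi\|^2,
  \qquad\psi\in\Dom(a).
\end{equation}
Moreover, every isolated algebraically simple eigenvalue $\lambda(w)$
satisfies $-\gamma\leqslant\mathrm{d}\lambda/\mathrm{d}(w^2)\leqslant0$
at real or purely imaginary $w\neq0$.
\end{theorem}

By the second and third examples, \eqref{small} cannot be replaced
by~\eqref{sub}. Semiboundedness is also needed: the operator
$-\iu\partial_x+w\cos x$ on the circle has spectrum $\mathbb{Z}$ for
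every~$w$. The last assertion gives a further test. If a simple eigenvalue of
$H(t)$ has positive derivative at some $t>0$, then $\Br$ has positive measure.

Below the critical order the theorem has an effective form. Note that
$|b[\psi]|\leqslant C(a[\psi]+1)^p$ on unit vectors, with $0\leqslant p<1/2$,
implies $D(t)=O(t^q)$ with $q=1/(1-p)<2$.

\begin{proposition}\label{Prop.eff}
Let $b\neq0$ and $D(t)=O(t^q)$ as $t\to\infty$, where $1\leqslant q<2$.
Fix $\kappa\in(q,2)$ and put $\tau:=-\tan(\pi/\kappa)>0$. Then $\Br$ is
unbounded, and
\begin{equation}\label{eff}
  D(t)\leqslant\frac{\kappa}{\pi}\,t^\kappa
  \int_{\Br}\frac{D(\tau g)}{g^{1+\kappa}}\di g,\qquad t>0 .
\end{equation}
\end{proposition}

Since $\Br\subset[g_*,\infty)$, this bounds $g_*$ from above in terms of~$D$
alone. We finish with two applications. The first concerns gain and loss
distributed in the interior.

\begin{theorem}\label{Thm.Schr}
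Let $\Omega\subset\R^n$ be open, $n\geqslant1$, and let
$0\leqslant U\in L_{1,\mathrm{loc}}(\Omega)$. Let $W=W_1+W_2$ with real
$W_1\in L_n(\Omega)$ and real measurable $W_2$ such that, for every
$\delta>0$, $|W_2|\leqslant\delta\sqrt U+C_\delta$. Unless $W=0$ almost
everywhere, the Dirichlet realization of $-\Delta+U+\iu gW$ has non-real
spectrum for a set of $g>0$ of positive measure.
\end{theorem}

The second concerns gain and loss on the boundary, which is of critical
order. Let $\Omega\subset\R^n$ be open with smooth boundary, and put
$\rho:=\dist(\cdot,\partial\Omega)$. We assume that for some $\rho_0>0$ the
function $\rho$ is smooth up to the boundary in $\{\rho<\rho_0\}$, with
$\Delta\rho$ bounded there. Mean curvature is taken positive for balls.

\begin{theorem}\label{Thm.Robin}
Let $\alpha:\partial\Omega\to[-1,1]$ be measurable. Suppose that $\alpha=1$,
or $\alpha=-1$, in a neighbourhood of some point of positive mean curvature.
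Then the Laplacian in $\Omega$ with the boundary condition
$\partial_\nu\psi+\iu g\alpha\psi=0$ has non-real spectrum for a set of $g>0$
of positive measure.
\end{theorem}

Consider in particular a smooth planar strip of constant width, with walls of
bounded curvature, and let $\alpha=1$ on one wall and $\alpha=-1$ on the
other. Unless the strip is straight, one of the walls has a point of positive
curvature. Hence \emph{the straight waveguide of}~\cite{BK} \emph{is the only
such strip whose spectrum is real at all couplings}.

\begin{remark}
Our bounds are one-sided. We do not claim that \eqref{var} determines $g_*$
in general, or that the spectrum is non-real for every $g>g_*$. For the
straight strip with a non-constant coupling function, as in~\cite{BK},
inequality~\eqref{hom} is satisfied and so does not decide reality.
Perturbations of higher order than $A^{1/2}$ are not covered.
\end{remark}

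%-----------------------------------%
\section{Definition of the operator}\label{Sec.def}
%-----------------------------------%

By~\eqref{sub}, the form $b$ is relatively bounded with respect to $a$, with
relative bound zero. Therefore $a+wb$ is closed and sectorial for every~$w$,
the operators $H(w)$ form an entire family of type~(B), and
$H(w)^*=H(\overline w)$; see \cite[Thms.~VI.1.33, VI.2.5, VII.4.2]{Kato}.
By \cite[Thm.~VII.1.3]{Kato}, the set
\[
  \Gamma:=\{(w,\lambda)\in\C^2:\lambda\in\Sigma(w)\}
\]
is closed, and $(H(w)-\lambda)^{-1}$ is jointly holomorphic on its
complement. We write $\Gamma_K$ for the part of $\Gamma$ with $w\in K$.

Since $\Gamma$ is closed, $v$ is an increasing limit of upper semicontinuous
functions, hence measurable. Replacing $b$ by $-b$ changes neither $D$
nor~$v$, because $H(-\iu g)=H(\iu g)^*$. It therefore suffices to prove
\eqref{strip} and~\eqref{disp} with the plus sign, and \eqref{two} for $t>0$.

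\begin{lemma}\label{Lem.range}
For all $\tau\in\R$ and $(w,\lambda)\in\Gamma$,
\begin{equation}\label{range}
  \tau\IM\lambda-\RE\lambda\leqslant D(\RE w-\tau\IM w).
\end{equation}
In particular, $\RE\lambda\geqslant0$ on $\Sigma(\iu g)$. If
$(w,\lambda)\in\Gamma$, $w$ stays bounded and $|\lambda|\to\infty$, then
$\arg\lambda\to0$.
\end{lemma}
\begin{proof}
For $z=a[\psi]+wb[\psi]$ with $\|\psi\|=1$, we have
\[
  \tau\IM z-\RE z=-a[\psi]-(\RE w-\tau\IM w)\,b[\psi].
\]
The spectrum of an $m$-sectorial operator lies in the closure of its
numerical range, which gives~\eqref{range}. Using it with $\pm\tau$, we get
$\RE\lambda\geqslant\tau|\IM\lambda|-C_\tau$ for every $\tau\geqslant0$,
uniformly for bounded~$w$. This proves the last claim.
\end{proof}

%---------------------------------------%
\section{Subharmonicity of the spectrum}\label{Sec.sub}
%---------------------------------------%

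The next lemma adapts the theorems of \cite{Ve,Sl} to unbounded and possibly
empty spectra. We give a direct proof.

\begin{lemma}\label{Lem.sub}
Let $O\subset\C$ be open. Let $f(w,\lambda)$ be holomorphic near $\Gamma_O$,
with $\partial_\lambda f\neq0$ on $\Gamma_O$. Suppose that the set
$\Gamma_K\cap\{\RE f\geqslant\e\}$ is bounded for each compact $K\subset O$
and each $\e>0$. Then
\[
  u(w):=\sup_{\lambda\in\Sigma(w)}\big(\RE f(w,\lambda)\big)_+
\]
is subharmonic in $O$.
\end{lemma}
\begin{proof}
The sets in the hypothesis are compact. Hence $u$ is locally bounded, and the
supremum is attained whenever it is positive. The set
$\{w\in K:u(w)\geqslant\e\}$ is the projection of a compact set, so $u$ is
upper semicontinuous.

Let $K\subset O$ be a closed disc and $P$ a polynomial with
$u\leqslant\RE P$ on $\partial K$. It is enough to show that $u\leqslant\RE P$
in~$K$ \cite[Thm.~1.6.3]{Ho}. Note that $\RE P\geqslant0$ in~$K$. If the claim
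fails, then for small $\e>0$ the function
\[
  \RE\big(f(w,\lambda)-P(w)\big)+\e|w|^2
\]
exceeds $\e+\e\max_K|w|^2$ somewhere on $\Gamma_K$. At all such points
$\RE f\geqslant\e$ and $w\notin\partial K$. The function thus attains its
maximum over $\Gamma_K$ at a point $(w_0,\lambda_0)$ with $w_0$ in the
interior of~$K$. Define
\[
  \tilde f(w,\lambda):=f(w,\lambda)-P(w)-f(w_0,\lambda_0)+P(w_0)
  +2\e\,\overline{w_0}\,(w-w_0).
\]
Maximality means that
\begin{equation}\label{max}
  \RE\tilde f(w,\lambda)\leqslant-\e|w-w_0|^2\qquad\text{on }\Gamma_K .
\end{equation}

By the implicit function theorem, the equation $\tilde f(w,\lambda)=c$ has a
holomorphic solution $\lambda=\Lambda(w,c)$ with $\Lambda(w_0,0)=\lambda_0$,
defined for $|w-w_0|\leqslant r$ and small~$c$. For $c>0$,
inequality~\eqref{max} shows that $(H(w)-\Lambda(w,c))^{-1}$ is holomorphic in
the whole disc $|w-w_0|\leqslant r$. On the boundary circle this resolvent
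exists also for $c=0$, again by~\eqref{max}, so it stays bounded there as
$c\downarrow0$. By the maximum principle it stays bounded at the centre. This
is impossible, because $\Lambda(w_0,c)\to\lambda_0\in\Sigma(w_0)$.
\end{proof}

By Lemma~\ref{Lem.range}, we may take $f=-(1+\iu\tau)\lambda$ with
$\tau\in\R$. Thus
\begin{equation}\label{utau}
  u_\tau(w):=\sup_{\lambda\in\Sigma(w)}(\tau\IM\lambda-\RE\lambda)_+
  \ \text{ is subharmonic in }\C,
  \quad u_\tau(w)\leqslant D(\RE w-\tau\IM w).
\end{equation}

We shall use two standard forms of the Phragm\'en--Lindel\"of principle.
\begin{itemize}
\item[(A)]
Let $u\geqslant0$ be subharmonic in $\C$, and let $S$ be a sector with vertex
$0$ and opening $\pi/\kappa$. If $u(w)=o(|w|^\kappa)$ at infinity, then $u$ is
majorized in $S$ by the integral of $u|_{\partial S}$ against harmonic
measure.
\item[(B)]
Let $u$ be subharmonic and bounded above in the upper half-plane. If
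$\limsup_{\eta\downarrow0}u(s+\iu\eta)\leqslant0$ for almost every real~$s$,
then $u\leqslant0$.
\end{itemize}
For (A), truncate the sector at $|w|=R$; the arc has harmonic measure
$O(R^{-\kappa})$. For (B), majorize $u$ by its Poisson integral over the line
$\IM s=\eta$ and use Fatou's lemma.

%--------------------------------------------%
\section{Motion of the self-adjoint spectrum}\label{Sec.motion}
%--------------------------------------------%

For an isolated simple eigenvalue, a bound on $\IM\lambda(w)$ near the real
axis is a bound on $\lambda'(t)$. In this section we extend that observation
to arbitrary spectra.

\begin{lemma}\label{Lem.motion}
Let $F$ be holomorphic for $\RE w>0$, real and non-decreasing on
$(0,\infty)$, with $F(0+)=0$. Suppose that $|\IM\lambda|\leqslant|\IM F(w)|$
whenever $\RE w>0$ and $\lambda\in\Sigma(w)$. Then
$\dH(\Sigma(t),\Sigma(0))\leqslant F(t)$ for all $t>0$.
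\end{lemma}
\begin{proof}
Fix $\mu\in\R$ and put $\delta(t):=\dist(\mu,\Sigma(t))$ for real~$t$. This
function is continuous, since
$\delta(t)^2+1=\|(H(t)-\mu-\iu)^{-1}\|^{-2}$. Where it is positive,
\[
  m(t):=1/\delta(t)=\|(H(t)-\mu)^{-1}\|
\]
is locally Lipschitz. We shall prove that
\begin{equation}\label{slope}
  |m'(t_0)|\leqslant m(t_0)^2F'(t_0)
\end{equation}
at each $t_0>0$ where $\delta(t_0)>0$ and $m$ is differentiable. Then
$|\delta'|\leqslant F'$ almost everywhere on $\{t>0:\delta(t)>0\}$, and so
$|\delta(t)-\delta(0)|\leqslant F(t)$. Taking the supremum over $\mu$ proves
the lemma.

Write $m_0:=m(t_0)$, $m_1:=m'(t_0)$ and $k:=m_0^2F'(t_0)$. Choose the sign so
that $\mu\pm\delta(t_0)\in\Sigma(t_0)$. For $w$ near $t_0$, put
$T(w):=\pm(H(w)-\mu)^{-1}$ and
\[
  u(w):=\sup_{\lambda\in\Sigma(w)}(\RE z-\IM z)_+ ,
  \qquad z:=\pm(\lambda-\mu)^{-1}.
\]
Then $u(t_0)=m_0$, and $u$ is subharmonic by Lemma~\ref{Lem.sub} with
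$f=(1+\iu)z$.

Let $w=t_0+\xi+\iu\eta$ with $\xi^2+\eta^2=r^2$. The operators $T(t_0)$ and
$T'(t_0)$ are self-adjoint. Hence, for $\tau\in\{0,1\}$, the real part of
$(1+\iu\tau)T(w)$ equals $T(t_0+\xi-\tau\eta)+O(r^2)$ in norm. Each $z$ above
lies in the spectrum of $T(w)$, hence in the closure of its numerical range.
Therefore, uniformly in~$z$ and in the direction of $w-t_0$,
\begin{align*}
  \RE z&\leqslant m_0+m_1\xi+o(r),\\
  \RE z-\IM z&\leqslant m_0+m_1(\xi-\eta)+o(r).
\end{align*}
Moreover, $|z|\leqslant m_0+O(r)$, so the hypothesis gives
\[
  |\IM z|=|z|^2|\IM\lambda|\leqslant k|\eta|+o(r).
\]
These three estimates imply
\[
  u(w)\leqslant m_0+m_1\xi+\min\{-m_1\eta,\ k|\eta|\}+o(r).
\]
Averaging over the circle of radius~$r$, we obtain
\[
  m_0=u(t_0)\leqslant m_0+\frac r\pi\big(\min\{|m_1|,k\}-|m_1|\big)+o(r).
\]
Thus $|m_1|\leqslant k$, which is~\eqref{slope}.
\end{proof}

%--------------------------%
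\section{Non-real spectrum}\label{Sec.proofs}
%--------------------------%

\subsection{Proof of Theorem~\ref{Thm.main}}

The map $s=w^2$ takes $Q$ onto the upper half-plane, and
\[
  h(w)=\frac1\pi\int_0^\infty v(\sqrt y)
  \Big(\frac1y-\frac1{y+s}\Big)\di y ,
  \qquad
  \IM h(w)=\frac1\pi\int_0^\infty\frac{\IM s}{|y+s|^2}\,v(\sqrt y)\di y .
\]
So $\IM h$ is the Poisson integral in $Q$ of the function equal to $v(g)$ at
$\iu g$ and to zero on the real half-axis. By Fatou's theorem for functions
with non-negative imaginary part, for almost every $g>0$ the function $h$ has
a finite limit as $s\to-g^2$ vertically, and the imaginary part of that limit
is $v(g)$. On $(0,\infty)$ the function $h$ is real and non-decreasing. By
dominated convergence, $h(0+)=0$ and $h(t)=o(t^2)$ as $t\to\infty$.

\paragraph{The upper bound in~\eqref{strip}.}
For $\tau>0$, consider the sector
\[
  S_\tau:=\{w:0<\RE w<\tau\IM w\}\subset Q .
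\]
Its opening is less than $\pi/2$. By~\eqref{utau}, $u_\tau(w)=O(|w|^2)$ at
infinity, and $u_\tau=0$ on the ray $\RE w=\tau\IM w$. On the other ray,
$u_\tau(\iu g)\leqslant\tau v(g)$, because $\RE\lambda\geqslant0$ there.
The harmonic measure of a subset of the imaginary axis increases when
$S_\tau$ is enlarged to~$Q$. Hence (A) gives $u_\tau\leqslant\tau\IM h$ in
$S_\tau$.

A given $w\in Q$ belongs to $S_\tau$ for all large~$\tau$. Dividing by $\tau$
and letting $\tau\to\infty$, we get $\IM\lambda\leqslant\IM h(w)$ for
$\lambda\in\Sigma(w)$.

\paragraph{The lower bound in~\eqref{strip}.}
The corresponding sector for $\tau<0$ is too wide for~(A). We use instead a
bounded subharmonic function, which the first step makes available.

Fix $\e>0$ and put $h_\e(w):=h(w)+\e w^2$. Then
$\IM(\lambda-h_\e(w))<0$ on $\Gamma_Q$. Let $h_*(g)$ denote the boundary value
of $h_\e$ at $s=-g^2$; thus $\IM h_*=v$ almost everywhere. Fix $t>0$ and choose
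a number $L$ with
\begin{equation}\label{L}
  0<L-D(t)-h_\e(t)<1,\qquad
  \RE h_*(g)\neq L\ \text{ for almost every } g .
\end{equation}
The second condition excludes at most countably many values. With arguments
taken in $(-\pi,0)$, define for $w\in Q$
\begin{align*}
  u(w)&:=\sup_{\lambda\in\Sigma(w)}
  \big(-\arg(L+\lambda-h_\e(w))\big),\\
  \Phi(w)&:=-2\arg(L-h_\e(w))-\arg(t^2-w^2).
\end{align*}
The function $\Phi$ is positive and harmonic, and $0\leqslant u\leqslant\pi$.
Lemma~\ref{Lem.sub} applies with $f=\iu\log(L+\lambda-h_\e(w))$, since
$\RE f\to0$ as $|\lambda|\to\infty$ in $\Gamma_K$ by Lemma~\ref{Lem.range}.
So $u$ is subharmonic.

We claim that $\limsup(u-\Phi)\leqslant0$ as $s=w^2$ tends vertically to
almost any real point~$s_0$. We may assume that $w\to w_0\in\partial Q$ and
that $h_\e(w)$ has a finite limit. By Lemma~\ref{Lem.range}, spectral points
escaping to infinity contribute zero to $\limsup u$. All other spectral points
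accumulate in $\Sigma(w_0)$, because $\Gamma$ is closed. There are three cases.
\begin{enumerate}
\item
Let $s_0>t^2$. Then $-\arg(t^2-w^2)\to\pi$, while $u\leqslant\pi$.
\item
Let $0<s_0<t^2$. Then $w_0\in(0,t)$, so $\Sigma(w_0)\subset[-D(t),\infty)$ and
$h_\e(w_0)\leqslant h_\e(t)$. By~\eqref{L}, the number $L+\lambda-h_\e(w_0)$
is positive for each $\lambda\in\Sigma(w_0)$. Hence $u\to0$.
\item
Let $s_0=-g^2$, and put $X:=L-\RE h_*(g)\neq0$. If $X<0$, then
$\liminf\Phi\geqslant\pi$. If $X>0$, then for $\lambda\in\Sigma(\iu g)$ the
number $L+\lambda-h_*(g)$ has real part at least~$X$ and imaginary part at
most $2v(g)$ in modulus. Hence
\[
  \limsup u\leqslant\arctan\frac{2v(g)}X
  \leqslant2\arctan\frac{v(g)}X=\lim\Phi .
\]
\end{enumerate}
This proves the claim, and (B) gives $u\leqslant\Phi$. That is, for
$(w,\lambda)\in\Gamma_Q$,
\[
  -\arg(L+\lambda-h_\e(w))\leqslant-2\arg(L-h_\e(w))-\arg(t^2-w^2).
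\]

Keep $(w,\lambda)$ fixed, multiply by~$L$, and let $t\to\infty$.
By~\eqref{L}, $L\to\infty$ and $\limsup L/t^2=\gamma+\e$. Since
$L\arg(L+z)\to\IM z$ for fixed~$z$, we find
\[
  \IM h_\e(w)-\IM\lambda\leqslant2\IM h_\e(w)+(\gamma+\e)\IM w^2 .
\]
Letting $\e\to0$ gives $-\IM\lambda\leqslant\IM F(w)$. This
proves~\eqref{strip}.

\paragraph{Conclusion.}
In $Q$ we have $0\leqslant\IM h\leqslant\IM F$, so
$|\IM\lambda|\leqslant|\IM F(w)|$ on $\Gamma_Q$. Since
$H(\overline w)=H(w)^*$, the same holds whenever $\RE w>0$.
Lemma~\ref{Lem.motion} now yields~\eqref{disp}. Finally, $D\leqslant F$
because $\sigma(A)\subset[0,\infty)$.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.bounded}}

On $\Sigma(w)$ we have $|\IM\lambda|\leqslant M|\IM w|$ and
$\RE\lambda\geqslant-M|w|$. By the hypothesis and by taking adjoints,
$\Sigma(w)$ is real on the cross $Z:=\R\cup\iu[-G,G]$.

The function
\[
  Y(w):=\big|\IM\sqrt{G^2+w^2}\big|
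\]
does not depend on the choice of the root. It is continuous in~$\C$, vanishes
on~$Z$, and is harmonic off~$Z$. If $|w|=R$, one of the two roots $\zeta$
satisfies $|\zeta+w|\geqslant R$, and then $|\zeta-w|\leqslant G^2/R$. Thus
$|\IM w|\leqslant Y(w)+G^2/R$ on this circle.

It follows that, for $R>G$ and $\tau\neq0$, the inequality
\[
  \frac{u_\tau(w)}{|\tau|}\leqslant
  MY(w)+\frac{MG^2}R+\frac{MR}{|\tau|}
\]
holds on the boundary of $\{|w|<R\}\setminus Z$. By the maximum principle it
holds inside. Letting first $\tau\to\pm\infty$ and then $R\to\infty$, we get
\[
  |\IM\lambda|\leqslant MY(w)\qquad\text{on }\Gamma .
\]
Lemma~\ref{Lem.motion} with $F(w)=M(\sqrt{G^2+w^2}-G)$ gives~\eqref{two}.

For a unit vector $\psi\in\Dom(a)$, inequality~\eqref{two} implies
\[
  a[\psi]\geqslant MG+\sup_{t>0}\big(t\,|b[\psi]|-M\sqrt{G^2+t^2}\big)
  =G\big(M-\sqrt{M^2-b[\psi]^2}\big).
\]
This applies to every $G\in(0,g_*)$, which proves~\eqref{var}.
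\hfill\qed

\subsection{Proof of Corollary~\ref{Cor.growth}}

Here $\gamma=0$ and $v(g)\leqslant Mg$, so Theorem~\ref{Thm.main} applies. For
any unit vector $\psi\in\Dom(a)$ it gives
\[
  \frac2\pi\int_0^\infty\frac{t^2}{g^2+t^2}\Big(M-\frac{v(g)}g\Big)\di g
  =Mt-h(t)\leqslant a[\psi]+t\big(M-|b[\psi]|\big).
\]
The integrand is non-negative, and $t^2/(g^2+t^2)\geqslant1/2$ for
$g\leqslant t$. As $\Dom(a)$ is dense, $|b[\psi]|$ can be taken arbitrarily
close to~$M$. Dividing by $t$ and letting $t\to\infty$ proves the first claim.

If $|b[\psi]|=M$, monotone convergence gives
$\int_0^\infty(M-v(g)/g)\di g\leqslant\pi a[\psi]/2$. The integrand equals $M$
wherever the spectrum is real, and the second claim follows.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.sqrt}}

Now $h=0$, so $D(t)\leqslant\gamma t^2$. Thus
$t|b[\psi]|\leqslant a[\psi]+\gamma t^2\|\psi\|^2$ for all $t>0$, and
optimizing over $t$ gives~\eqref{hom}. Condition~\eqref{small} implies
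$D(t)\leqslant\delta t^2/4+C_\delta/\delta$ for every $\delta>0$. Hence
$\gamma=0$, and then $b=0$.

Near a real or purely imaginary point $w\neq0$, a simple isolated eigenvalue
is a holomorphic function of $s=w^2$. It is real for real~$s$: for $s>0$ by
self-adjointness, and for $s<0$ by the hypothesis and continuity.
By~\eqref{strip}, $-\gamma\IM s\leqslant\IM\lambda\leqslant0$ when $\IM s>0$.
Dividing by $\IM s$ and letting it tend to zero gives the last assertion.
\hfill\qed

\subsection{Proof of Proposition~\ref{Prop.eff}}

Apply (A) to $u_\tau$ in the sector
\[
  S:=\{w:-\pi/2<\arg w<\pi/\kappa-\pi/2\},
\]
which contains the positive half-axis. By~\eqref{utau},
$u_\tau(w)=O(|w|^q)$. On the upper ray $\RE w=\tau\IM w$, so $u_\tau=0$. On
the lower ray, $u_\tau(-\iu g)\leqslant D(\tau g)$ for $g\in\Br$, and
$u_\tau(-\iu g)=0$ otherwise.

The map $z=(\iu w)^\kappa$ takes $S$ onto the upper half-plane and $-\iu g$ to
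$g^\kappa$. It takes $t>0$ to a point of modulus $t^\kappa$ with negative real
part. The Poisson kernel of that point at $y>0$ is at most
$t^\kappa/(\pi y^2)$. Substituting $y=g^\kappa$, we bound $u_\tau(t)$ by the
right hand side of~\eqref{eff}. Since $u_\tau(t)\geqslant-\inf\Sigma(t)$, and
the same argument applies to $-b$, this proves~\eqref{eff}.

If $\Br\subset(0,T]$, then (A) gives $u_\tau\leqslant D(\tau T)$ in $S$, for
both $b$ and $-b$. So $D$ is bounded, which by~\eqref{D} forces $b=0$.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.Schr}}

Let $a_0$ be the closure of $\int_\Omega(|\nabla\psi|^2+U|\psi|^2)$ from
$C_0^\infty(\Omega)$, and let $b[\psi]:=\int_\Omega W|\psi|^2$. The form $a$
differs from $a_0$ by a multiple of $\|\psi\|^2$.

Given $\delta>0$, write $W_1$ as the sum of a bounded function and a function
$W_\delta$ with $\|W_\delta\|_{L_n}\leqslant\delta$. H\"older's inequality and
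the embedding $W_1^1(\R^n)\subset L_{n/(n-1)}(\R^n)$, applied to $|\psi|^2$,
give
\[
  \int_\Omega|W_\delta|\,|\psi|^2\leqslant
  c_n\,\delta\,\|\psi\|\,\|\nabla\psi\| .
\]
(For $n=1$ the target space is $L_\infty$.) By the Schwarz inequality,
\[
  \int_\Omega|W_2|\,|\psi|^2\leqslant
  \delta\,\|\psi\|\,\|\sqrt U\psi\|+C_\delta\|\psi\|^2 .
\]
Hence $b$ satisfies~\eqref{small}. If $W$ is not zero almost everywhere, then
$b\neq0$, and Theorem~\ref{Thm.sqrt} shows that $\Br$ has positive measure.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.Robin}}

On $W_2^1(\Omega)$ put
\[
  a[\psi]:=\|\nabla\psi\|^2-E_0\|\psi\|^2,\qquad
  b[\psi]:=\int_{\partial\Omega}\alpha|\psi|^2,
\]
where $E_0\geqslant0$ is the bottom of the Neumann spectrum. Choose a smooth
function $\chi:[0,\infty)\to[0,1]$, supported in $[0,\rho_0)$, with
$\chi(0)=1$. The vector field $V:=-\chi(\rho)\nabla\rho$ equals the outward
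normal on $\partial\Omega$, satisfies $|V|\leqslant1$, and has bounded
divergence. Therefore
\[
  |b[\psi]|\leqslant\int_{\partial\Omega}|\psi|^2
  =\int_\Omega\operatorname{div}(V|\psi|^2)
  \leqslant2\,\|\psi\|\,\|\nabla\psi\|+C\|\psi\|^2 .
\]
So \eqref{sub} holds and $\gamma\leqslant1$.

Suppose that $\Br$ has measure zero. Theorem~\ref{Thm.main} gives
$D(t)\leqslant t^2$, and hence
\begin{equation}\label{Robin}
  \|\nabla\psi\|^2-t\,|b[\psi]|+t^2\|\psi\|^2\geqslant0,
  \qquad t>0,\ \psi\in W_2^1(\Omega).
\end{equation}
On $\partial\Omega$, the function $-\Delta\rho$ equals the sum of the
principal curvatures. We can thus choose a real $\phi\in C_0^\infty(\R^n)$,
not identically zero on $\partial\Omega$, with the following properties. On
its support $\alpha$ is constant with $|\alpha|=1$, and $\rho<\rho_0$ and
$\Delta\rho\leqslant-c<0$ there.

For $\psi=\phi\,\mathrm{e}^{-t\rho}$, integration by parts turns the left hand
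side of~\eqref{Robin} into
\[
  \|\nabla\psi+t\psi\nabla\rho\|^2+t\int_\Omega|\psi|^2\Delta\rho
  \leqslant\int_\Omega|\nabla\phi|^2\mathrm{e}^{-2t\rho}
  -ct\int_\Omega\phi^2\mathrm{e}^{-2t\rho}.
\]
As $t\to\infty$, the right hand side tends to
$-\frac c2\int_{\partial\Omega}\phi^2<0$. This contradicts~\eqref{Robin}.
\hfill\qed

\end{document}
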